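\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\iv}[1]{[\![#1]\!]}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\aut}{\operatorname{aut}}

\title{Enumeration of minimal automata to all orders,\\ for any number of terminal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the proportion of minimal automata among accessible complete deterministic automata with $n$ states, a fixed number $k\ge2$ of letters, and exactly $t$ terminal states. We prove that it has an asymptotic expansion to all orders in $1/n$, uniformly for $1\le t\le n-1$, and we compute the first terms. This extends a theorem of Bassino, David and Sportiello, which gives the leading term when each state is terminal with a fixed probability. With two letters and a single terminal state the proportion tends to about $0.728$. In general, the probability of not being minimal has order $n^{-\min(t,\,n-t,\,k-2)}$.
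\end{abstract}

\section{Introduction}

Counting minimal automata with $n$ states amounts to counting regular languages of state complexity $n$. The count also governs the cost of drawing such a language at random, since the usual method draws accessible automata until a minimal one appears.

Accessible automata were enumerated asymptotically by Korshunov \cite{Kor}. Bassino and Nicaud \cite{BN} recast his result in terms of Stirling numbers. Amri and Chassaing \cite{AC} gave a probabilistic proof based on random surjections, which is the setting that we use.

Bassino, David and Sportiello \cite{BDS} then treated minimality. If each state is terminal with a fixed probability $b$, they show that the proportion of minimal automata is asymptotically $\exp(-(1-2b(1-b))c_kn^{2-k})$, for an explicit constant $c_k$. Their argument uses the randomness of the terminal states to rule out large families of equivalent states. They note that this step tolerates $b$ as small as $n^{-\gamma}$ with $\gamma<1/(4k+4)$. It does not reach sparser terminal sets, and their theorem has no explicit error term.

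Later work concerns automata with independent uniform transitions. For fixed $b$, Berend and Kontorovich \cite{BK} bound the number of states merged by minimization. Carrasco and Yovine \cite{CY} prove minimality with high probability for Moore machines with a fixed output law and at least three admissible letters, using a first-moment count of systems of classes. In work on learning, Cheng \cite{Ch} studies by spectral methods how an arbitrary terminal set separates the states of a binary automaton. This is close in spirit to our Proposition~\ref{prop:regular}, but is not aimed at enumeration. We know of no earlier formula for a bounded number of terminal states, and of no earlier correction term to the formula of \cite{BDS}.

In this paper we obtain the expansion to all orders, for every number of terminal states. A second cause of non-minimality appears, and it is the dominant one when there are fewer than $k-2$ terminal states. The main step describes all the congruences of a random transition structure, without reference to the terminal states.

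Section~\ref{sec:statement} fixes the notation and states the theorem. Section~\ref{sec:structure} reduces it to three propositions, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:consequences} draws some consequences. Two analytic estimates are proved in the appendices.

\section{Statement of the result}\label{sec:statement}

We write $[n]=\{1,\dots,n\}$ and $(n)_j=n(n-1)\cdots(n-j+1)$, and $\iv{\cE}$ is the indicator of $\cE$. The integer $k\ge2$ is fixed. The letter $C$ denotes constants that may change from line to line and do not depend on $n$ or $t$. A quantity is \emph{negligible} if it is $O(n^{-L})$ for every $L$.

Let $Q=[n]$ and $\Sigma=[k]$. The \emph{slots} are the pairs in $Q\times\Sigma$ together with an extra symbol $\iota$, so there are $N=kn+1$ of them. The slots of a set $S\subseteq Q$ are those in $S\times\Sigma$. A \emph{table} is a map $\delta$ from the slots to $Q$, and a slot \emph{points to} its image. The initial state is $\delta(\iota)$, and the other slots give the transitions. An \emph{automaton} is a table together with a set $F\subseteq Q$ of terminal states.

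A set $S$ is \emph{closed} if $\delta(S\times\Sigma)\subseteq S$. The \emph{accessible set} is the least closed set containing $\delta(\iota)$, and the table is \emph{accessible} if this set is $Q$. A \emph{congruence} is an equivalence relation on $Q$ such that every letter maps every class into a class. Its \emph{support} is the union of its classes of size at least two, and its \emph{rank} is $n$ minus its number of classes. It is \emph{trivial} if its rank is zero, and it \emph{saturates} $F$ if $F$ is a union of classes. By the Myhill--Nerode theorem, an automaton is minimal if and only if it is accessible and no non-trivial congruence saturates $F$.

Let $P_{n,t}$ be the proportion of minimal automata among the accessible ones with $|F|=t$. Every accessible automaton has $n!$ distinct labellings, so we may equally count up to isomorphism. Since $P_{n,t}=P_{n,n-t}$, we take $t\le n/2$.

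Let $\omega\in(0,1)$ be the solution of $1-\omega=e^{-k\omega}$, and put
\[
\nu=1-\omega,\qquad \rho=k\omega,\qquad \kappa=k\nu=\frac{\rho}{e^\rho-1}<1,\qquad \Delta=1-\kappa .
\]
The constants in the theorem are
\begin{gather*}
c_k=\frac{\omega^k}{2},\qquad
a_k=2k+\frac{(4-k)\kappa}{2\Delta}-\frac{(k-1)\kappa}{2\Delta^2},\\
d_k(\sigma)=c_k(1-a_k\sigma)-\iv{k=2}\,c_k^2\Big(\sigma-\frac13+\frac{\kappa\sigma^2}{\Delta}\Big).
\end{gather*}
Finally, keep each node of the infinite $k$-ary tree independently with probability $\nu$. Let $Z$ be the number of nodes joined to the root by a path of kept nodes, with $Z=0$ if the root is not kept. Put $\gamma_t=\EE\,(Z)_t$. These moments are finite because $\kappa<1$, and $\gamma_1=\nu/\Delta$.

\begin{theorem}\label{thm:main}
There are entire functions $\Phi_\ell$ with $\Phi_\ell(\beta)=\Phi_\ell(1-\beta)$, and real numbers $\Gamma_{t,\ell}$, such that for every $L$, uniformly in $1\le t\le n/2$,
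\begin{equation}\label{eq:all}
P_{n,t}=\sum_{0\le\ell<L}\Phi_\ell(t/n)\,n^{-\ell}-\sum_{t\le\ell<L}\Gamma_{t,\ell}\,n^{-\ell}+O(n^{-L}).
\end{equation}
With $\beta=t/n$ and $\sigma=1-2\beta(1-\beta)$, the first terms are
\begin{equation}\label{eq:first}
P_{n,t}=e^{-\sigma c_kn^{2-k}}\Big(1+\frac{d_k(\sigma)}{n^{k-1}}\Big)
-\iv{t<k}\,\frac{\Phi_0(0)\gamma_t+O(1/n)}{n^t}+O(n^{-k}).
\end{equation}
Here $\Phi_0(0)=e^{-c_2}$ if $k=2$, and $\Phi_0(0)=1$ if $k\ge3$.
\end{theorem}

\begin{table}[t]
\[
\begin{array}{r|cccc}
k&2&3&4&5\\ \hline
\omega&0.7968&0.9405&0.9802&0.9930\\
c_k&0.3175&0.4159&0.4615&0.4828\\
a_k&4.1080&5.8441&7.8597&9.9070\\
\gamma_1&0.3423&0.0725&0.0215&0.0072
\end{array}
\]
\caption{Numerical values of the constants of Theorem~\ref{thm:main}.}
\end{table}

For $k=2$ we get $P_{n,t}=e^{-\sigma c_2}+O(1/n)$ over the whole range, so $P_{n,1}\to e^{-c_2}\approx0.728$. For $k\ge3$ there are three regimes:
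\[
1-P_{n,t}\sim
\begin{cases}
\gamma_t\,n^{-t}&\text{if } t<k-2,\\
(c_k+\gamma_{k-2})\,n^{2-k}&\text{if } t=k-2,\\
\sigma c_k\,n^{2-k}&\text{if } k-2<t\le n/2 .
\end{cases}
\]

Because the theorem is uniform in $t$, it applies to any law for the number of terminal states. Let $P_n(b)$ be the probability of minimality in the model of \cite{BDS}, where the table is uniform accessible and the states are terminal independently with probability $b$.

\begin{corollary}\label{cor:b}
For fixed $0<b<1$, $P_n(b)$ has an asymptotic expansion to all orders in $1/n$. In the uniform case,
\[
P_n(\tfrac12)=e^{-c_kn^{2-k}/2}\Big(1+\frac{d_k(1/2)-c_k/2}{n^{k-1}}\Big)+O(n^{-k}).
\]
For an arbitrary sequence $b=b(n)\in(0,\frac12]$, put
\[
\Pi=\big(1-(1-b)^n\big)\exp\big(-(1-2b(1-b))\,c_kn^{2-k}\big).
\]
Then $P_n(b)\sim\Pi$ and $1-P_n(b)\sim1-\Pi$.
\end{corollary}

For two letters and $b=\frac12$, the two terms are approximately $0.85323\,(1-0.5274/n)$. Two motifs account for the terms displayed in \eqref{eq:first}.

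\begin{definition}
Two distinct states are \emph{twins} if every letter sends them to the same state. They form a \emph{looped pair} if one letter fixes both or exchanges them, and every other letter sends them to the same state.
\end{definition}

Twins are the M-motifs of \cite{BDS}. The following picture explains the theorem. It is not used in the proof.
\begin{enumerate}
\item Two given states are twins with probability about $(\omega/n)^k$, and about $\sigma n^2/2$ pairs lie on one side of $F$. This gives the exponential factor, as in \cite{BDS}.
\item Looped pairs are rarer by a factor $2k/n$. They give the summand $2k$ in $a_k$.
\item A random table has one giant closed component (see \cite{CD} for independent transitions). In an accessible table the other states form a tree at the initial state, whose size behaves like $Z$. With probability about $\gamma_tn^{-t}$ this tree contains $F$, and then all the states of the giant component are equivalent.
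\item Every other obstruction is either a small motif or extremely unlikely. When $t=1$, a large congruence easily saturates $F$. So one has to show that no such congruence exists, apart from those collapsing the giant component.
\end{enumerate}

\section{Structure of the proof}\label{sec:structure}

An accessible table is surjective. From now on $n$ is large, $\delta$ is a uniform \emph{surjective} table, and $F$ is an independent uniform subset of size $t$. Thus
\[
P_{n,t}=\PP(\text{minimal})/\PP(\text{accessible}).
\]
Put $K=\lceil\ln^2n\rceil$, and call a set \emph{small} if it has fewer than $K$ states.

A set is \emph{upstream} if its complement is closed. It is \emph{tight} if it is the union of the support of a congruence and a closed set, either of which may be empty. Both families are stable under union, since the support of a join of congruences is the union of their supports.

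\begin{proposition}\label{prop:regular}
Outside an event of negligible probability, the table is \emph{regular}, meaning that:
\begin{enumerate}
\item[(R1)] every closed set is small or has a small complement;
\item[(R2)] no tight set has its size in $[K,3K]$;
\item[(R3)] every congruence has a small support, or has a closed class with a small complement.
\end{enumerate}
\end{proposition}

By (R1) and (R2), a regular table has a largest small upstream set $U^*$ and a largest small tight set $V^*$. We will read minimality from these two sets.

A \emph{window} is a pair $(U,V)$ with $U$ upstream and $V$ tight. We write $j=|U|$, $v=|V|$ and $w=1+j+v$. The slots of the window are $\iota$ and the slots of $U\cup V$. Its states are those of $U\cup V$ and the targets of its slots. Its \emph{type} consists of $U$, $V$ and the restriction of $\delta$ to its slots, up to renaming of the states. Its \emph{excess} $x$ is its number of slots minus its number of states.

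\begin{proposition}\label{prop:transfer}
Every type has $x\ge0$, and the expected number of windows of that type is $n^{-x}$ times an asymptotic series in $1/n$.

Let $\phi_n$ and $\phi^{(0)},\phi^{(1)},\dots$ be functions on types. Suppose that for every $L$ there is a constant $C$ such that $|\phi^{(\ell)}|\le C^{v+1}w^C$ for $\ell<L$, and
\[
\Big|\phi_n-\sum_{\ell<L}\phi^{(\ell)}n^{-\ell}\Big|\le C^{v+1}w^Cn^{-L}\qquad\text{when }j,v<K .
\]
Let $\cS$ be the sum of $\phi_n$ over the windows with $U$ and $V$ small. Then:
\begin{enumerate}
\item[(i)] $\EE\big(|\cS|\,\iv{\delta\text{ is not regular}}\big)$ is negligible.
\item[(ii)] $\EE\,\cS$ has an asymptotic expansion to all orders in $1/n$. It is obtained by adding the expansions of the contributions of the types, coefficient by coefficient, and these series converge absolutely.
\end{enumerate}
The convergence and the error terms are uniform over all functions obeying the same bounds.
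\end{proposition}

We now deduce \eqref{eq:all}. Call a set \emph{forbidden} if it is the accessible set or the support of a non-trivial congruence saturating $F$. Let $\chi_F(V)$ be the indicator that $V$ contains no forbidden set. A \emph{source component} is a strongly connected component $S$ such that only slots of $S$ point into $S$. In particular it does not contain the initial state. For a regular table,
\begin{equation}\label{eq:crit}
\iv{\text{minimal}}=\chi_F(V^*)\;\iv{U^*\text{ contains no source component}}\;\big(1-\iv{F\subseteq U^*}\big).
\end{equation}
Indeed, by (R1), accessibility fails exactly when the accessible set is small or $U^*$ contains a source component. Next, consider a non-trivial congruence saturating $F$. If its support is small, it lies in $V^*$. Otherwise (R3) gives a closed class with a small complement. This class misses $F$ because $t\le n/2$, so $F\subseteq U^*$. Conversely, if $F\subseteq U^*$, then merging all of $Q\setminus U^*$ gives a non-trivial congruence saturating $F$.

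We expand each factor of \eqref{eq:crit} by inclusion--exclusion. Put
\[
\mu_F(V)=\sum_{V'\subseteq V}(-1)^{|V\setminus V'|}\chi_F(V').
\]
Then $|\mu_F(V)|\le2^v$. If some state of $V$ lies in no forbidden subset of $V$, the terms cancel in pairs. Hence $\mu_F(V)=0$ unless $V$ is tight, and $\chi_F(V^*)$ is the sum of $\mu_F(V)$ over the small tight sets.

For source components we use the classical device from the enumeration of digraphs \cite{Rob}. Put $\epsilon(U)=(-1)^i$ if $U$ is a union of $i$ source components, and $\epsilon(U)=0$ otherwise. The sum of $\epsilon(U)$ over the small upstream sets is the second factor of \eqref{eq:crit}.

Let $T_F$ be the set of states from which $F$ can be reached. It is the least upstream set containing $F$. Put $\epsilon_F(U)=(-1)^i$ if $F\subseteq U$, the set $T_F$ contains no source component, and $U\setminus T_F$ is a union of $i$ source components. Put $\epsilon_F(U)=0$ otherwise. The sum of $\epsilon_F(U)$ over the small upstream sets is the second factor of \eqref{eq:crit} times $\iv{F\subseteq U^*}$. Therefore, for a regular table,
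\begin{equation}\label{eq:ie}
\iv{\text{minimal}}=\sum_{U,V}\epsilon(U)\mu_F(V)-\sum_{U,V}\epsilon_F(U)\mu_F(V),
\end{equation}
where the sums run over the windows with $U$ and $V$ small.

Average \eqref{eq:ie} over $F$. The summands then depend only on the type of the window. In the first sum only $F\cap V$ matters. It equals a given subset of size $i$ with probability
\[
\frac{(t)_i(n-t)_{v-i}}{(n)_v}
=\frac{\prod_{h<i}(\beta-h/n)\prod_{h<v-i}(1-\beta-h/n)}{\prod_{h<v}(1-h/n)} .
\]
So the hypothesis of Proposition~\ref{prop:transfer} holds, uniformly in $\beta\in[0,1]$. The coefficients are polynomials in $\beta$, and they obey bounds of the required form on every complex disc. The first sum thus has an expansion whose coefficients are entire in $\beta$. They are symmetric because $\mu_F=\mu_{Q\setminus F}$.

For fixed $t$, the average of the second summand is $\binom nt^{-1}$ times a sum over at most $j^t$ sets $F\subseteq U$. By Proposition~\ref{prop:transfer}, the second sum has an expansion starting at $n^{-t}$. For all $t\ge L$ at once, its contribution on regular tables is at most
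\[
\PP(\delta\text{ regular},\ F\subseteq U^*)\le\EE\sum_{U\text{ small upstream}}(|U|/n)^L=O(n^{-L}).
\]
The last bound is Proposition~\ref{prop:transfer} with $\phi_n=j^L\iv{v=0}$.

Finally, forbidding only the accessible set gives an expansion of $\PP(\text{accessible})$ in the same way. Its leading term is Korshunov's constant $\Delta>0$, which is recomputed in \eqref{eq:twinraw} below. Dividing proves \eqref{eq:all}, with the $\Phi_\ell$ coming from the first sum and the $\Gamma_{t,\ell}$ from the second. Formula \eqref{eq:first} is then the case $L=k$, by the last proposition.

\begin{proposition}\label{prop:coeff}
Uniformly in $\beta$,
\[
\sum_{\ell<k}\Phi_\ell(\beta)n^{-\ell}=e^{-\sigma c_kn^{2-k}}\big(1+d_k(\sigma)n^{1-k}\big)+O(n^{-k}).
\]
Moreover $\Gamma_{t,t}=\Phi_0(0)\gamma_t$ for every $t\ge1$.
\end{proposition}

\section{Proofs of the lemmas and propositions}\label{sec:proofs}

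\subsection{Four counting lemmas}

Let $\Sur(M,s)=M!\,[\zeta^M](e^\zeta-1)^s$ be the number of surjections from $M$ points onto $s$ points, and put
\[
W_n(m,u,j)=\frac{(N-m)!\,[\zeta^{N-m}]\,(e^\zeta-1)^{n-j-u}e^{u\zeta}}{\Sur(N,n)} .
\]
Suppose that we prescribe the targets of $m$ slots, that these targets are $u+j$ distinct states, and that no other slot may point to $j$ specified states among them. This event has probability $W_n(m,u,j)$. The first lemma is a standard saddle-point estimate, proved in Appendix~\ref{app:saddle}.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[(a)] Any $m$ slots have prescribed targets with probability at most $(C/n)^m$.
\item[(b)] There are polynomials $G_\ell$ of degree at most $2\ell$ such that, for every $L\ge1$ and uniformly for $w'=1+m+u+j\le n^{1/4}$,
\[
W_n(m,u,j)=\frac{\omega^{m-u-j}\nu^j}{n^m}\Big(1+\sum_{1\le\ell<L}\frac{G_\ell(m,u,j)}{n^\ell}+O\big(w'^{2L}n^{-L}\big)\Big).
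\]
\item[(c)] The polynomial $G(m)=G_1(m,0,0)$ equals $\dfrac{\nu m}{2\Delta}\Big(2-m+\dfrac{k-1}{\Delta}\Big)$.
\end{enumerate}
\end{lemma}

The second lemma bounds the number of sets that are closed or nearly closed. It is proved in Appendix~\ref{app:closed}.

\begin{lemma}\label{lem:closed}
Let $1\le j<n$ and $0\le g\le j$. The expected number of pairs $(S,S')$ of disjoint sets with $|S|=n-j$, $|S'|=g$ and $\delta(S\times\Sigma)\subseteq S\cup S'$ is at most
\[
Cn^3\,(Cn/g)^g\,\exp\Big(-\frac{j(n-j)}{10n}\Big),
\]
where $(Cn/g)^g=1$ for $g=0$.
\end{lemma}

Let $X_j$ be the number of upstream sets of size $j$, and $Y_v$ the number of tight sets of size $v$. Given a partition of a set $V$, a \emph{bundle} is a set of slots $B\times\{\alpha\}$, with $B$ a part and $\alpha$ a letter. A bundle is \emph{inner} if it points into $V$. It is \emph{outer} if it has at least two slots and they all point to one state outside $V$.

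\begin{lemma}\label{lem:tight}
Let $V$ be a tight set of size $v$, and suppose that $I$ of its slots point into $V$. Then
\[
x(V):=kv-|V\cup\delta(V\times\Sigma)|\ \ge\ \frac{(k-2)v+I}{2}.
\]
If $1\le v\le n^{1/3}$, then $\EE Y_v\le C^vv^{-v/2}$.
\end{lemma}

\begin{proof}
Partition $V$ into the non-singleton classes of its congruence and singletons. The singletons lie in a closed subset of $V$, so every bundle is inner or outer. Let there be $s$ parts and $f$ outer bundles, and put $y=(k-1)v-f$. From $I+2f\le kv$ we get $x(V)\ge y\ge((k-2)v+I)/2$. From $f\le ks$ we get $s\ge v/2-y$.

Fix $s$, $f$ and $I$. There are $\binom nv$ sets, at most $2^vv^{v-s}$ partitions, at most $2^{kv}$ choices of the outer bundles, and at most $v^In^f$ choices of the targets. Each outcome has probability at most $(C/n)^{kv}$. Since $I\le 2y$, the product is at most
\[
C^vv^{I-s}n^{-y}\le C^vv^{-v/2}(v^3/n)^y\le C^vv^{-v/2}.
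\]
Summing over $s$, $f$ and $I$ only changes $C$.
\end{proof}

A congruence is \emph{principal} if it is the least one identifying some two distinct states. In the next lemma it is important that the bound holds for all ranks, including those of order $n$.

\begin{lemma}\label{lem:principal}
Let $1/n\le\eta\le1$ and $r\ge1$. The expected number of principal congruences of rank $r$ whose classes all have size at most $\eta n$ is at most $C^rn^2\eta^{(k-1)r+1}$. The constant $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
Let $\theta$ be generated by $\{q,q'\}$. Let $B_1,\dots,B_s$ be its non-singleton classes, of sizes $n_1,\dots,n_s$, and let $v=\sum n_i=r+s\le2r$. Each of the $ks$ bundles is outer or points into a single $B_i$. Add a fictitious inner bundle of two slots, pointing to $q$ and $q'$. Let there be $f$ outer bundles, containing $J\ge f$ slots in total. Let $m_i$ be the number of bundles, and $D_i$ the number of their slots, that point into $B_i$.

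The equivalence relation generated by the images of the bundles is contained in $\theta$. It is a congruence and it identifies $q$ and $q'$, so it equals $\theta$. Hence the images lying in $B_i$ form a connected hypergraph on $B_i$. It follows that $m_i\ge1$, that the $D_i$ slots cover $B_i$, and that $D_i-m_i\ge n_i-1$. The integers $e_i=(D_i-n_i)-(m_i-1)$ are therefore non-negative. Since $\sum D_i=kv+2-J$ and $\sum m_i=ks+1-f$,
\begin{equation}\label{eq:slack}
\sum_i e_i=(k-1)r+1-(J-f).
\end{equation}

There are at most $C^r$ choices of $s$, of the sizes $n_i$, and of the set of outer bundles. Fix them, and fix an assignment of the inner bundles to the classes. The ordered classes can be chosen in at most $n^v/\prod n_i!$ ways, and each congruence is counted $s!$ times. The targets can be chosen in at most
\[
n^f\prod_i\Sur(D_i,n_i)\le n^f\prod_i2^{D_i}\,n_i!\,n_i^{D_i-n_i}
\]
ways, and each choice has probability at most $(C/n)^{kv}$. Using $1/n\le\eta$, $n_i/n\le\eta$ and \eqref{eq:slack}, the contribution of the assignment is at most
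\[
\frac{C^r}{s!}\,n^{2-(J-f)}\prod_i\Big(\frac{n_i}n\Big)^{D_i-n_i}
\le\frac{C^r}{s!}\,n^2\eta^{(k-1)r+1}\prod_i\Big(\frac{n_i}n\Big)^{m_i-1}.
\]
To sum the last product over the assignments, single out one bundle for each class. This can be done in at most $(ks+1)_s\le2^{ks+1}s!$ ways. Every other inner bundle then contributes a factor $\sum_in_i/n\le1$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:regular}}

Lemma~\ref{lem:closed} with $g=0$, summed over $K\le j\le n-K$, gives (R1). Lemma~\ref{lem:tight} gives (R2). For (R3) we fix a sufficiently small constant $\eta>0$ and show that the following events are negligible.
\begin{enumerate}
\item[(a)] Some principal congruence has rank at least $K$ and no class larger than $\eta n$.
\item[(b)] Some letter maps some set of more than $(1-\eta)n$ states into its complement.
\item[(c)] Some congruence has a class whose size lies in $(\eta n,(1-\eta)n]$.
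\end{enumerate}
This is enough. Suppose first that $\theta$ has no class larger than $\eta n$. By (a), the principal congruences contained in $\theta$ have supports of size less than $2K$. Joining them one at a time and using (R2), we see that $\theta$ has a small support. Otherwise, by (c), $\theta$ has a class of more than $(1-\eta)n$ states. This class is closed by (b), and its complement is small by (R1).

For small $\eta$, event (a) has probability at most $\sum_{r\ge K}n^22^{-r}$, by Lemma~\ref{lem:principal}. Event (b) has probability at most $k2^n(C\eta)^{n/2}$, by Lemma~\ref{lem:W}(a). Both bounds are negligible.

To treat (c), we first show that a few classes cover almost all the states. Apply Lemma~\ref{lem:closed} with
\[
n/\ln^2n\le j\le(1-\eta)n,\qquad g=\lfloor j/\sqrt{\ln n}\rfloor .
\]
Here $(Cn/g)^g=e^{o(j)}$. So, outside a negligible event, every set whose complement has a size $j$ in this range has more than $j/\sqrt{\ln n}$ out-neighbours in that complement.

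Let $B_1$ be a class as in (c), and let $h=\lceil\ln^{2/3}n\rceil$. We have $(1-1/\sqrt{\ln n})^h\le1/\ln^2n$. Hence the words of length at most $h$ lead from $B_1$ to all but at most $n/\ln^2n$ states. Each word maps $B_1$ into one class. We thus obtain a partition $B_0,B_1,\dots,B_s$ of $Q$ in which $B_1,\dots,B_s$ are classes, $B_0$ is a possibly empty union of classes, and
\[
s\le k^{h+1}=n^{o(1)},\qquad |B_0|\le n/\ln^2n .
\]

We bound the expected number of such partitions. Record $s$ and the sizes $n_i=|B_i|$. For each bundle $B_i\times\{\alpha\}$ with $i\ge1$, record the index of the part that it points into. Do the same for each of the $kn_0+1$ remaining slots, taken in their natural order. The number of possible records is at most
\[
n^{O(s)}(s+1)^{kn_0+1}=e^{o(n)}.
\]
A record determines the number $D_i$ of slots pointing into $B_i$, and surjectivity forces $D_i\ge n_i$.

Given a record and a partition with these sizes, the part of every target is prescribed. The law of $\delta$ is invariant under permutations of the slots, so this has probability at most $\binom N{D_0,\dots,D_s}^{-1}$. Put $a=\min(n_1,n-n_1)\ge\eta n$, and note that $a\le D_1\le N-a$. Multinomial coefficients are non-decreasing in each part. So the expected number of partitions with a given record is at most
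\[
\frac{\binom n{n_0,\dots,n_s}}{\binom N{D_0,\dots,D_s}}
\le\frac{\binom n{n_1}}{\binom N{D_1}}
\le\frac{\binom na}{\binom Na}\le2^{-\eta n}.
\]
Summing over the records shows that (c) is negligible. \qed

\subsection{Proof of Proposition~\ref{prop:transfer}}

By surjectivity, each state of $U$ is the target of a slot of the window. So each state of the window outside $V\cup\delta(V\times\Sigma)$ is the target of a slot of the window outside $V\times\Sigma$. With Lemma~\ref{lem:tight}, this gives
\begin{equation}\label{eq:excess}
x\ \ge\ x(V)+\iv{\delta(\iota)\in V}\ \ge\ \frac{(k-2)v+I}2+\iv{\delta(\iota)\in V}\ \ge\ 0 .
\end{equation}

We next show that, with $p=400/399$, for every $\Lambda>1$ there is a constant $C$ such that
\begin{equation}\label{eq:norm}
\|X_jY_v\|_p\le Cn^3e^{-j/40}\Lambda^{-v}\qquad\text{whenever }n\ge Cw^4 .
\end{equation}
Lemma~\ref{lem:closed} gives $\|X_j\|_1\le Cn^3e^{-j/20}$. Stability under union gives $X_j^2\le\sum_{i\le2j}4^iX_i$, so $\|X_j\|_2\le Cn^34^j$. By interpolation,
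\[
\|X_j\|_{200/199}\le\|X_j\|_1^{0.99}\,\|X_j\|_2^{0.01}\le Cn^3e^{-j/40}.
\]
In the same way $Y_v^{400}\le\sum_{v\le i\le400v}2^{400i}Y_i$. Lemma~\ref{lem:tight} then gives $\|Y_v\|_{400}\le C^vv^{-v/800}$ for $v\ge1$, while $Y_0=1$. H\"older's inequality proves \eqref{eq:norm}.

Taking $\Lambda$ large, we deduce that $\|\cS\|_p=O(n^3)$. Part (i) follows from H\"older's inequality and Proposition~\ref{prop:regular}.

Now let $\tau$ be a type with $m$ slots and $z$ states, and with $u$ targets outside $U$. Whether $V$ is tight depends only on the slots of $V$. Hence a labelled copy of $\tau$ is a window of $\delta$ exactly when $\delta$ extends it and no other slot points into $U$. Put $\wt(\tau)=\omega^{m-u-j}\nu^j/\aut(\tau)$, where $\aut(\tau)$ counts the automorphisms of $\tau$. By Lemma~\ref{lem:W}(b), for $n\ge Cw^4$ the expected number of windows of type $\tau$ is
\begin{equation}\label{eq:type}
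\frac{(n)_z}{\aut(\tau)}\,W_n(m,u,j)
=\wt(\tau)\,n^{-x}\Big(1+\sum_{1\le\ell<L}\frac{G_\ell^\tau}{n^\ell}+O(w^{2L}n^{-L})\Big),
\end{equation}
with $G^\tau_\ell=O(w^{2\ell})$.

Fix $j$ and $v$. We apply \eqref{eq:norm} and \eqref{eq:type} to tables with $n_0=\lceil Cw^4\rceil$ states, where $C$ is so large that the bracket in \eqref{eq:type} is at least $\frac12$. This replaces the factor $n^3$ by a power of $w$:
\[
\sum_\tau\wt(\tau)\,n_0^{-x}\le2\,\EE_{n_0}(X_jY_v)\le Cw^{12}e^{-j/40}\Lambda^{-v}.
\]
The sum runs over the finitely many types with the given $j$ and $v$. Consequently, for each $\ell\ge0$ and all $n\ge n_0$,
\[
\sum_{\tau:\ x\ge\ell}\wt(\tau)\,n^{\ell-x}\le Cw^{12+4\ell}e^{-j/40}\Lambda^{-v}.
\]
For $\Lambda$ large, the right side remains summable over $(j,v)$ after multiplication by $C^{v+1}w^C$. The part of that sum with $\max(j,v)\ge K$ is negligible. When $j,v<K$ we do have $n\ge n_0$.

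We may therefore multiply \eqref{eq:type} by the expansion of $\phi_n$ and sum over the types. The types with $x\ge L$ and all the remainders contribute $O(n^{-L})$, and the coefficient of each $n^{-\ell}$ converges absolutely. This proves (ii). \qed

\subsection{Proof of Proposition~\ref{prop:coeff}}

By Proposition~\ref{prop:transfer}, we may expand all sums for fixed $j$ and $v$, and then add the coefficients. For $\Phi_0,\dots,\Phi_{k-1}$ we may also ignore the types with $x\ge k$.

\medskip\noindent\emph{The sets that contribute.}
Consider a window with $x<k$. The set $V$ does not contain the accessible set, since otherwise $I\ge k$ and \eqref{eq:excess} gives $x\ge k$. Call a minimal non-trivial congruence an \emph{atom}. It is enough to forbid the supports of the atoms saturating $F$.

Suppose that an atom does not merely identify two twins. Then some letter maps an equivalent pair to a pair of distinct states, and this pair generates the atom. So every state of its support is the target of a slot of its support. By \eqref{eq:excess}, $I\ge3$ and $v\ge3$ would give $x\ge3(k-1)/2>k-1$, while $I\ge4$ and $v\ge2$ would give $x\ge k$. Hence $V$ contains at most one such atom, this atom is a looped pair, and its two states have no twin in $V$.

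For a partition $\pi$ of $Q$, let $\cE_\pi$ be the event that any two states in the same block are twins. Let $\mu(\pi)=\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!$. The sum of $\mu$ over the refinements of a non-trivial partition is zero. So, when $V$ contains no forbidden looped pair, $\mu_F(V)$ is the sum of $\mu(\pi)\iv{\cE_\pi}$ over the partitions with support $V$ that saturate $F$. Adjoining a forbidden looped pair changes the sign.

For an event $\cE$, put
\[
\langle\cE\rangle=\EE\Big(\iv{\cE}\sum_U\epsilon(U)\Big)\Big/\EE\Big(\sum_U\epsilon(U)\Big),
\]
where $U$ runs over the small upstream sets. The denominator is $\PP(\text{accessible})+O(n^{-k})$. Thus, up to order $n^{1-k}$, the series $\sum\Phi_\ell n^{-\ell}$ is the termwise expansion of
\begin{equation}\label{eq:reduced}
\sum_\pi\mu(\pi)\Big(\langle\cE_\pi\rangle-\sum_{\{q,q'\}}\big\langle\cE_\pi\text{ and }\{q,q'\}\text{ is looped}\big\rangle\Big).
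\end{equation}
Here $\pi$ saturates $F$, and $\{q,q'\}$ lies on one side of $F$ and outside the support of $\pi$.

\medskip\noindent\emph{Twins.}
Fix $\pi$, of rank $r$ and with a support of size $v$. Put $m=kr$ and $W_m=W_n(m,0,0)$. On $\cE_\pi$, there are $m$ slots that duplicate other slots. Deleting them leaves an arbitrary surjection from $N-m$ slots, so $\PP(\cE_\pi)=W_m$.

A source component contains a cycle, so with any state it contains all its twins. If $\epsilon(U)\ne0$ and $U$ meets the support of $\pi$, it therefore contains two states of that support. There are $O(n^{j-2})$ such sets of size $j$, and each needs at least $j$ of its own undeleted slots to point into it. Their total contribution is $O(n^{-m-2})$.

The sets $U$ that avoid the support and receive exactly $j+i$ slots contribute
\[
\binom{n-v}j\,\epsilon_{j,i}\,W_n(m+j+i,0,j),
\]
where $\epsilon_{j,i}$ is a signed count depending only on $j$ and $i$. This is $O(n^{-m-i})$. For $i=0$, the set $U$ is a union of disjoint cycles, so $\epsilon_{j,0}$ is $k^j$ times the sum of $(-1)^{\#\text{cycles}}$ over the permutations of $[j]$. Hence $\epsilon_{0,0}=1$, $\epsilon_{1,0}=-k$, and $\epsilon_{j,0}=0$ for $j\ge2$. The terms with $i=1$ add up to $W_m(A/n+O(n^{-2}))$, with a constant $A$ independent of $\pi$.

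The recurrence $\Sur(M,n)=n\Sur(M-1,n)+n\Sur(M-1,n-1)$ gives $W_n(m+1,0,1)=W_m/n-W_{m+1}$. Lemma~\ref{lem:W}(c) gives $G(m+1)-G(m)=G(1)-\nu m/\Delta$. Therefore
\begin{align}
\EE\Big(\iv{\cE_\pi}\sum_U\epsilon(U)\Big)
&=W_m\Big(1-k\Big(1-\frac vn\Big)\Big(1-\frac{nW_{m+1}}{W_m}\Big)+\frac An+O(n^{-2})\Big)\notag\\
&=W_m\Big(\Delta+\frac{A'+\kappa v-\kappa\rho r/\Delta}n+O(n^{-2})\Big),\label{eq:twinraw}
\end{align}
with $A'$ independent of $\pi$. We divide by the case $r=0$. This gives $\langle\cE_\pi\rangle=(\omega/n)^{kr}(1+O(1/n))$ for every $\pi$. When $\pi$ consists of $r$ pairs, $v=2r$, and the identity $\rho=k-1+\Delta$ gives
\begin{equation}\label{eq:twins}
\langle\cE_\pi\rangle=\Big(\frac\omega n\Big)^{kr}\Big(1+\frac{(a_k-2k)r}n-\frac{k\kappa\,r(r-1)}{2\Delta n}+O(n^{-2})\Big).
\end{equation}

\medskip\noindent\emph{A looped pair.}
Fix also $\{q,q'\}$, the letter that permutes this pair, and the permutation. Now $m=k(r+1)+1$ slots are prescribed or duplicated, and the probability is $W_n(m,2,0)\sim\omega^{m-2}n^{-m}$. By the same count of powers of $n$, at leading order $U$ avoids the support of $\pi$ and each of its states receives exactly one slot. So $U$ is a union of cycles.

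The cycles outside $\{q,q'\}$ give the factor $\Delta$, which cancels with the denominator. By Lemma~\ref{lem:W}(b), placing $q$ or $q'$ in $U$ costs a factor $\nu$. The two permutations thus have total weight $(1-\nu)^2+(1-\nu^2)=2\omega$. Summing over the letter,
\begin{equation}\label{eq:loop}
\big\langle\cE_\pi\text{ and }\{q,q'\}\text{ is looped}\big\rangle
=\frac{2k}n\Big(\frac\omega n\Big)^{k(r+1)}\big(1+O(1/n)\big).
\end{equation}

\medskip\noindent\emph{Summation.}
Let $r(\pi)$ be the rank of $\pi$. Summing over the partitions that saturate $F$, we have, coefficient by coefficient in $y$,
\begin{align*}
\sum_\pi\mu(\pi)\Big(\frac y{n^2}\Big)^{r(\pi)}
&=\prod_{i<t}\Big(1-\frac{iy}{n^2}\Big)\prod_{i<n-t}\Big(1-\frac{iy}{n^2}\Big)\\
&=e^{-\sigma y/2}\Big(1+\frac y{2n}-\frac{(3\sigma-1)y^2}{12n}+O(n^{-2})\Big).
\end{align*}
We used $\beta^3+(1-\beta)^3=(3\sigma-1)/2$. Only $O(n^{2r-1})$ partitions of rank $r$ have a block with more than two states, so we may use \eqref{eq:twins} for all of them. There are $\sigma n^2/2+O(n)$ choices of $\{q,q'\}$.

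Put $y=2c_kn^{2-k}$ and $\lambda=\sigma y/2$. By \eqref{eq:twins} and \eqref{eq:loop}, the sum \eqref{eq:reduced} equals
\[
e^{-\lambda}\Big(1+\frac y{2n}-\frac{(3\sigma-1)y^2}{12n}-\frac{(a_k-2k)\lambda}n-\frac{k\kappa\lambda^2}{2\Delta n}-\frac{2k\lambda}n\Big)+O(n^{-k}).
\]
The two quadratic terms are $O(n^{-k})$ when $k\ge3$. This is the first assertion.

\medskip\noindent\emph{The coefficient $\Gamma_{t,t}$.}
It comes from the windows with $x=0$ in the second sum of \eqref{eq:ie}. By \eqref{eq:excess}, such a window has $V=\varnothing$ if $k\ge3$. If $k=2$, the set $V$ is a union of disjoint twin pairs. No slot of the window points into $V$, so $V$ is disjoint from $U$, and each state of $U$ receives exactly one slot.

Since $T_F$ contains no source component, it is then a tree hanging from $\iota$, with all its leaves in $F$. The rest of $U$ is a union of cycles. The leading term in Lemma~\ref{lem:W}(b) is multiplicative over these pieces. The cycles give $\Delta$, which cancels with the denominator. The twins, which are all non-terminal, give $\Phi_0(0)$.

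Take a subtree of the $k$-ary tree containing the root, with $i$ nodes, of which $t$ are marked, including all the leaves. It contributes $\nu^i\binom nt^{-1}\sim\nu^i\,t!\,n^{-t}$. Such marked subtrees correspond to the $t$-sets of nodes of the infinite tree, and $\nu^i$ is the probability that all $t$ nodes are counted in $Z$. The sum of the $\nu^i$ is thus $\EE\binom Zt$, and $\Gamma_{t,t}=\Phi_0(0)\gamma_t$. \qed

\section{Consequences}\label{sec:consequences}

We first return to independent terminal states.

\begin{proof}[Proof of Corollary~\ref{cor:b}]
We average $P_{n,t}$ over a binomial variable $t$. For fixed $b$, the event $\min(t,n-t)<L$ is negligible. The $i$-th central moment of $t/n$ is a polynomial in $1/n$, and it is $O(n^{-i/2})$. So Taylor's formula for the $\Phi_\ell$ at $b$ gives the expansion. For $b=\frac12$ we have $\EE\sigma=\frac12+\frac1{2n}$ and $\EE(\sigma-\frac12)^2=O(n^{-2})$, and \eqref{eq:first} gives the stated terms.

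Now let $b=b(n)\le\frac12$. The value $t=0$ has probability $(1-b)^n$ and never gives a minimal automaton. Since $\PP(t\ge1)\ge b$, conditionally on $t\ge1$ we have $\EE(t/n-b)^2\le1/n$, and the event $t>n-k$ is negligible. Then \eqref{eq:first} gives $P_n(b)\sim\Pi$. For $k=2$ this also gives $1-P_n(b)\sim1-\Pi$, because $1-\Pi$ is bounded away from zero.

For $k\ge3$, \eqref{eq:first} gives
\[
1-P_n(b)=(1-\Pi)(1+o(1))+O\Big(\sum_{1\le i<k}\PP(t=i)\,n^{-i}\Big).
\]
The last sum is $O(b(1-b)^n)$. This is $o((1-b)^n+n^{2-k})$, and hence $o(1-\Pi)$.
\end{proof}

The number of regular languages of state complexity $n$ is $2^nP_n(\frac12)\,\PP(\text{accessible})$ times the Stirling number $\Sur(kn+1,n)/n!$. Both $P_n(\frac12)$ and $\PP(\text{accessible})$ have now been expanded to all orders.

The next corollary extends the random generator of \cite{BDS} to a prescribed number of terminal states.

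\begin{corollary}
Uniformly in $1\le t\le n-1$, a uniform minimal automaton with $n$ states, $t$ of them terminal, can be generated in average time $O(n^{3/2})$.
\end{corollary}

\begin{proof}
The sampler of \cite{BN} draws a uniform accessible table in average time $O(n^{3/2})$. Add a uniform terminal set of size $t$, and test minimality in time $O(n\log n)$ with Hopcroft's algorithm \cite{Hop}. By Theorem~\ref{thm:main}, the expected number of trials is bounded.
\end{proof}

A table is \emph{simple} if its only congruences are the trivial one and the one with a single class. An accessible table is simple exactly when it is minimal for every $F$ other than $\varnothing$ and $Q$. Minimality under all choices of terminal states was studied by Restivo and Vaglica \cite{RV}. Rodaro and Venturi \cite[Problem 7.22]{RoV} ask whether almost all automata are simple. For unrestricted tables the answer is no, because some state almost surely has no incoming transition. The accessible and strongly connected cases are settled by the following result.

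\begin{corollary}
Among strongly connected tables, the proportion of simple ones tends to $e^{-c_2}$ if $k=2$, and to $1$ if $k\ge3$. Among accessible tables, these limits are multiplied by $\omega$.
\end{corollary}

\begin{proof}
By \eqref{eq:excess} and Proposition~\ref{prop:transfer}, a non-empty small closed set exists with probability $O(1/n)$. Outside this event, a regular table is strongly connected if and only if $U^*=\varnothing$. By (R3), it is simple if and only if $U^*=V^*=\varnothing$.

Expand these indicators as in \eqref{eq:ie}, forbidding all non-empty tight sets and allowing $\iota$ to point into a source component. At excess zero the only new component is the initial state alone, with no incoming transition. It gives a factor $1-\nu=\omega$. The tight sets of excess zero are unions of twin pairs, and they give the factor $\Phi_0(0)$. So the probabilities of being accessible, strongly connected and simple tend to $\Delta$, $\Delta\omega$ and $\Delta\omega\Phi_0(0)$ respectively.
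\end{proof}

All our estimates are for a fixed alphabet, and we make no claim about the convergence of the series in \eqref{eq:all}.

\appendix

\section{Proof of Lemma~\ref{lem:W}}\label{app:saddle}

We follow the usual saddle-point method for Stirling numbers \cite[Ch.~VIII]{FS}. Let $A_1,A_2,\dots$ be Poisson variables of parameter $\rho$ conditioned to be positive, and let $A'_1,A'_2,\dots$ be unconditioned ones, all independent. Then $\EE A_1=\rho/\omega=k$, and
\begin{equation}\label{eq:pois}
W_n(m,u,j)=\frac{\rho^m\nu^j}{(N)_m\,\omega^{u+j}}\cdot
\frac{\PP(A_1+\dots+A_{n-j-u}+A'_1+\dots+A'_u=N-m)}{\PP(A_1+\dots+A_n=N)} .
\end{equation}
By the local limit theorem, the probability in the denominator has order $n^{-1/2}$. Equivalently,
\begin{equation}\label{eq:sur}
\Sur(N,n)=\Theta\big(n^{-1/2}N!\,\rho^{-N}(e^\rho-1)^n\big).
\end{equation}

For (a) we have $j=0$ and $u\le m$. The sum in the numerator includes at least $n/2$ variables with the same law, so its probability is $O(n^{-1/2})$. Since $(N)_m\ge(N/e)^m$, the bound follows.

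For (b), let $\varphi$ and $\psi$ be the characteristic functions of $A_1$ and $A_1'$. The probability in the numerator is
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(\theta)^{n-j-u}\psi(\theta)^ue^{-\mathrm i(N-m)\theta}\,d\theta .
\]
As $|\varphi(\theta)|\le e^{-\theta^2/C}$ on $[-\pi,\pi]$, the range $|\theta|>n^{-2/5}$ is negligible. In the remaining range the integrand is $(\varphi e^{-\mathrm ik\theta})^nh$, with $h=\varphi^{-j-u}\psi^ue^{\mathrm i(m-1)\theta}$.

The function $h$ is analytic and uniformly bounded on a disc $|\theta|\le1/(Cw')$. So its Taylor polynomial of degree $2L-1$ has error $O((w'\theta)^{2L})$, which contributes $O(w'^{2L}n^{-L-1/2})$ to the integral. The coefficient of $\theta^i$ in $h$ is a polynomial of degree at most $i$ in $(m,u,j)$. By Laplace's method, the integral of $(\varphi e^{-\mathrm ik\theta})^n\theta^i$ is $n^{-1/2}$ times an asymptotic series in the integer powers $n^{-\ell}$ with $\ell\ge i/2$. We divide by the case $m=u=j=0$, and multiply by
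\[
\frac{(kn)^m}{(N)_m}=\prod_{0\le i<m}\Big(1+\frac{1-i}{kn}\Big)^{-1}=1+\frac{m(m-3)}{2kn}+\cdots .
\]
This product has an expansion of the same form, and (b) follows.

For (c), the factorial moments of $A_1$ are $\EE(A_1)_i=k\rho^{i-1}$. Its variance is therefore $s_2=k\Delta$, and its third cumulant is $s_3=k(\Delta^2+(k-1)\kappa)$. For fixed $d$, the first-order term of the same expansion is the Edgeworth correction
\[
\frac{\PP(A_1+\dots+A_n=kn+d)}{\PP(A_1+\dots+A_n=kn)}=1-\frac{d^2}{2s_2n}-\frac{s_3d}{2s_2^2n}+O(n^{-2}).
\]
Taking $d=1-m$ and $d=1$ in \eqref{eq:pois}, we obtain
\[
G(m)=\frac{m(m-3)}{2k}-\frac{m(m-2)}{2k\Delta}+\frac{m(\Delta^2+(k-1)\kappa)}{2k\Delta^2}
=\frac{\nu m}{2\Delta}\Big(2-m+\frac{k-1}\Delta\Big).
\]
This completes the proof. \qed

\section{Proof of Lemma~\ref{lem:closed}}\label{app:closed}

Put $y=j/n$ and $\xi=y/(2-y)$. For given $S$ and $S'$, the number of surjective tables with $\delta(S\times\Sigma)\subseteq S\cup S'$ is
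\[
(k(n-j))!\,(kj+1)!\,\big[\zeta_1^{k(n-j)}\zeta_2^{kj+1}\big]\,(e^{\zeta_1+\zeta_2}-1)^{n-j+g}(e^{\zeta_2}-1)^{j-g}.
\]
We bound the coefficient by evaluating at $\zeta_1=\rho$ and $\zeta_2=\rho\xi$. Then we multiply by $\binom nj\binom jg$ and divide by \eqref{eq:sur}. With $H(y)=-y\ln y-(1-y)\ln(1-y)$, we use
\[
\binom nj\le e^{nH(y)},\qquad \binom N{k(n-j)}\ge\frac{e^{knH(y)}}{kn+1},\qquad \frac1\xi\le2n,
\]
together with
\[
\binom jg\Big(\frac{e^{\rho+\rho\xi}-1}{e^{\rho\xi}-1}\Big)^g\le\Big(\frac{Cn}g\Big)^g .
\]
The expectation is then at most $Cn^3(Cn/g)^ge^{n\Psi}$, where
\[
\Psi=-(k-1)H(y)+(1-y)\ln\frac{e^{\rho+\rho\xi}-1}{e^\rho-1}+y\ln\frac{e^{\rho\xi}-1}{e^\rho-1}-ky\ln\xi .
\]

The function $\ln(e^\zeta-1)$ is concave, with derivative $1/\omega$ at $\rho$. So the first logarithm is at most $k\xi$. The function $(e^\zeta-1)/\zeta=\int_0^1e^{s\zeta}ds$ is log-convex, so the second logarithm is at most $\ln\xi+(1-\xi)\ln\kappa$. Since $y(1-\xi)=2(1-y)\xi$, we get
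\[
\Psi\le(k-1)\big((1-y)\ln(1-y)+y\ln(2-y)\big)+(1-y)\xi\,(k+2\ln\kappa).
\]
Now $\ln(1-y)=\ln\frac{1-\xi}{1+\xi}\le-2\xi$. By convexity, $(2-y)\ln(2-y)\le2(1-y)\ln2$, that is, $y\ln(2-y)\le2(1-y)\xi\ln2$. Finally $\omega>\frac34$, because $1-e^{-3k/4}>\frac34$. Hence $\ln\kappa=\ln k-k\omega\le\ln k-3k/4$. Altogether,
\[
\Psi\le(1-y)\xi\,\Big(2(k-1)\ln2+2+2\ln k-\frac{5k}2\Big).
\]
The last factor decreases for $k\ge2$, and it equals $4\ln2-3<-\frac15$ at $k=2$. As $\xi\ge y/2$, we conclude that $\Psi\le-y(1-y)/10$. \qed

\end{document}
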